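# Instance-Optimal Sequential Tests for Best Arm Identification in Quantum Bandit Models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the identification of the best of $K$ Bernoulli arms, at a fixed risk, when the arms can be queried in quantum superposition. If $H$ is the sum of the inverse squared gaps $\Delta_a^{-2}$, the number of queries needed was known to lie between $\sqrt H$ and $\sqrt H\,\mathrm{polylog}(K/\Delta_{\min})$. We determine it up to a constant factor, on average over the labelings of the arms, for every instance whose means are bounded away from $0$ and $1$. It is given by a characteristic time $Q$, a weighted trace norm of the Cauchy kernel $1/(\Delta_a+y)$. The ratio $Q/\sqrt H$ is at least of the order of the gap entropy, and its largest value is of order $\ln\ln K$, so the lower bound $\sqrt H$ is not tight. We also give a single strategy that makes $O(Q)$ expected queries on every instance. The iterated logarithm of the smallest gap, which classical strategies cannot avoid, is therefore absent from the quantum problem.

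## 1. INTRODUCTION

In a bandit model, an agent faces $K$ random sources, called arms, with unknown means $\mu_1,\dots,\mu_K$. In *best arm identification*, she observes arms of her choice until she can name the one with the largest mean $\mu_*$, with a probability of error at most $\delta$. The difficulty depends on the gaps $\Delta_a=\mu_*-\mu_a$ of the suboptimal arms, and first of all on $H=\sum_a\Delta_a^{-2}$.

For classical observations, this dependence is now known precisely. Garivier and Kaufmann (2016) computed the optimal cost as $\delta\to0$. For a fixed risk, Chen and Li (2016) conjectured that the cost of a Gaussian instance, averaged over the labelings of its arms, is of order $H(\ln(1/\delta)+\mathrm{Ent})$. The *gap entropy* $\mathrm{Ent}$ measures how $H$ is spread over the dyadic scales of the gaps. After progress by Chen, Li and Qiao (2017), the conjecture was proved by Aronow, Kallus and Lopatto (2026) and by Yao, Zhao and Zhou (2026). One strategy attains this cost on all instances, up to an additive term $\Delta_{\min}^{-2}\ln\ln(1/\Delta_{\min})$ that cannot be removed (Farrell, 1964).

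When the rewards come from a computer simulation, a quantum computer can query the arms in superposition. This setting was studied by Casalé et al. (2020) and by Wang, You, Li and Childs (2021). The latter gave a strategy with $\sqrt H\,\mathrm{polylog}(K/(\delta\Delta_{\min}))$ queries, and a lower bound of order $\sqrt H$ for means bounded away from $0$ and $1$. To our knowledge, the gap between these two bounds has remained open. Logarithmic factors have been removed from related tasks with a single known precision (Belovs and Jeffery, 2025; Jeffery and Witteveen, 2026). On the other hand, variable-time search (Ambainis, 2010) loses the square root of a logarithm when the running times are unknown (Ambainis, Kokainis and Vihrovs, 2023).

We close the gap, instance by instance, for every fixed risk $\delta\le 1/10$. The complexity is of order
$$Q(\mu)=\sup_{\nu}\ \operatorname{tr}\Big[\Big(\int c_yc_y^{\top}\,\nu(dy)\Big)^{1/2}\Big],\qquad c_y=\Big(\frac1{\Delta_a+y}\Big)_{a\text{ suboptimal}},\tag{1.1}$$
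where $\nu$ ranges over the finitely supported probability measures on $[0,\infty)$. The variable $y$ is the amount by which an arm exceeds $\mu_*$ in an alternative model. Up to absolute constants,
$$\sqrt H\,(1+\mathrm{Ent})\ \lesssim\ Q(\mu)\ \lesssim\ \sqrt H\,\ln\ln (K+2),$$
and the three quantities are of the same order on some instances with $K$ arbitrarily large.

There are two differences with the classical theory. The entropy stands outside the square root, so the quantum speed-up can be less than quadratic. Moreover, one strategy attains $Q(\mu)$ on all instances with no additive term.

Section 2 presents the model and the properties of $Q$. Section 3 explains on two arms why the iterated logarithm disappears. Section 4 builds a stopping rule that is correct however the candidate arms are chosen. The lower bound (Theorem 5.1) is proved in Section 5, and the matching strategy (Theorem 6.1) is given in Section 6. The computations on the Cauchy kernel are in the appendices.

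## 2. THE CHARACTERISTIC TIME OF A QUANTUM BANDIT MODEL

### 2.1. Oracles and Strategies

Let $K\ge2$, and let $\mu\in[0,1]^K$ have a unique largest coordinate $\mu_*=\mu_{a^*}$. As in Wang et al. (2021), an *oracle* for $\mu$ is a unitary $\mathcal O$ such that
$$\mathcal O\,|a\rangle|0\rangle|0\rangle=|a\rangle\big(\sqrt{\mu_a}\,|1\rangle|u_a\rangle+\sqrt{1-\mu_a}\,|0\rangle|u'_a\rangle\big)$$
for some unit vectors $u_a,u'_a$. The *canonical* oracle has no third register and rotates the second one by the angle $\arcsin\sqrt{\mu_a}$.

A query is a controlled application of $\mathcal O$ or $\mathcal O^{-1}$. A strategy alternates queries with operations and measurements that do not depend on the oracle. It stops after a random number $\tau$ of queries and recommends an arm $\hat a$. Only queries are counted.

**Definition 2.1.** A strategy is *$\delta$-correct* if, for every oracle with a unique best arm, it stops almost surely and $\mathbb P(\hat a\ne a^*)\le\delta$. The *order-oblivious complexity* of $\mu$ is
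$$\mathcal L(\mu,\delta)=\inf\ \frac1{K!}\sum_{\pi}\mathbb E_{\mu\circ\pi}[\tau].$$
The infimum is over $\delta$-correct strategies, the sum is over the permutations of the arms, and the oracles are canonical.

This is the benchmark of Chen and Li (2016). The strategy in the infimum may be tuned to $\mu$, but it must be correct on every instance. Below, $c_0$, $C$ and the constants in $O(\cdot)$ are absolute.

### 2.2. The Characteristic Time

Let $k$ be a bounded real function on $A\times Y$, with $A$ finite. Writing $\|\cdot\|_1$ for the trace norm, set
$$\Phi(k)=\sup_\nu\Big\|\big(k(a,y)\sqrt{\nu(y)}\big)_{a,y}\Big\|_1,$$
where $\nu$ ranges over the finitely supported probability measures on $Y$.

**Definition 2.2.** The *characteristic time* $Q(\Delta)$ of a finite family $\Delta=(\Delta_a)_{a\in A}$ of positive numbers is the value of $\Phi$ at the kernel $1/(\Delta_a+y)$ on $A\times[0,\infty)$.

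For the gaps of $\mu$, this is the quantity $Q(\mu)$ of (1.1). When the gaps are fixed and $A$ is a set of suboptimal arms, we write $Q(A)$ for $Q((\Delta_a)_{a\in A})$ and $H(A)=\sum_{a\in A}\Delta_a^{-2}$. We write $\Phi(A,Y)$ for the value of $\Phi$ at the Cauchy kernel restricted to $A\times Y$.

The next two lemmas are proved in Appendix A. Part (ii) of the first is a standard duality for factorization norms (see, e.g., Edmonds, Nikolov and Ullman, 2020).

**Lemma 2.1.**

(i) $\Phi$ is a norm, and it does not increase when rows or columns are removed. If $k$ is block diagonal with blocks $k_j$, then $\Phi(k)^2\le\sum_j\Phi(k_j)^2$.

(ii) $\Phi(k)^2$ is the infimum of $\sum_a\|u_a\|^2$ over the Hilbert space factorizations $k(a,y)=\langle u_a,v_y\rangle$ in which $\|v_y\|\le1$ for all $y$.

(iii) For $\alpha>0$, one has $\Phi(A,[\alpha,\infty))^2\le\sum_{a\in A}1/(4\alpha\Delta_a)$. If $\Delta_a\ge\alpha$ for all $a\in A$, then $\Phi(A,[0,\alpha])\le\frac32\sqrt{H(A)}$.

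The characteristic time of a single gap $\Delta_a$ is $1/\Delta_a$. The definition and Lemma 2.1 also give, for $\lambda>0$ and disjoint sets $A,A'$,
$$Q(A)\ge\sqrt{H(A)},\qquad Q(\lambda\Delta)=\frac{Q(\Delta)}\lambda,\qquad \sqrt{Q(A)^2+Q(A')^2}\le Q(A\cup A')\le Q(A)+Q(A').\tag{2.1}$$

For two finite families of positive numbers, we write $\Delta\succeq g$ if there is an injection $a\mapsto i(a)$ such that $\Delta_a\ge g_{i(a)}$ for all $a$. For $x>0$, let $f_x(y)=1/(x+y)$.

**Lemma 2.2.** If $\Delta\succeq g$, then $Q(\Delta)\le2Q(g)$. Moreover, for every $g$ and every finite set $Y\subset[0,\infty)$, there is a Euclidean norm on $\mathbb R^Y$ such that
$$\|f\|\ge\max_{y\in Y}|f(y)|\ \text{ for all }f,\qquad\|\mathbf 1\|\le2,\qquad\sum_i\sup_{x\ge g_i}\|f_x\|^2\le4Q(g)^2 .$$

### 2.3. Relation to the Gap Entropy

Let $\mathcal G_r=\{a:2^{-r-1}<\Delta_a\le2^{-r}\}$ and $h_r=H(\mathcal G_r)/H$. Draw $r$ with probability $h_r$ and let $\iota=1+\ln(1/h_r)$. The gap entropy is $\mathrm{Ent}=\sum_rh_r\ln(1/h_r)$, so that $\mathbb E[\iota]=1+\mathrm{Ent}$. The following estimate is proved in Appendix B.

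**Theorem 2.1.** For every instance,
$$c_0\,\mathbb E[\iota^2]^{1/2}\ \le\ \frac{Q(\mu)}{\sqrt H}\ \le\ C\,\mathbb E[\iota^3]^{1/3}\qquad\text{and}\qquad \frac{Q(\mu)}{\sqrt H}\le C\ln\ln(K+2).$$

**Remark 2.1.** Take a best arm of mean $3/4$ and, for $r=1,\dots,R$, take $4^{R-r}$ arms of gap $2^{-r}$. Then $K=(4^R+2)/3$ and $h_r=1/R$. Hence $Q(\mu)$ is of order $\sqrt H\ln R$, that is, of order $\sqrt H\ln\ln K$. At a fixed risk, the classical strategy of Aronow et al. (2026) needs $O(H\ln\ln K)$ samples on this instance. By Theorem 5.1 below, the quantum complexity exceeds the square root of the classical one by an unbounded factor.

## 3. COMPARING TWO ARMS: A FIRST EXAMPLE

### 3.1. Experiments

We describe our strategies in continuous time, where the probabilities of interest have exact expressions.

**Definition 3.1.** An *experiment of duration $t$* prepares a known finite-dimensional state, applies $e^{-itB}$ and performs a known measurement. Here
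$$B=B_0+\operatorname{diag}(\mu)\otimes B_1+\mu_cB_2,$$
where $c$ is a known arm and $B_0,B_1,B_2$ are known Hermitian matrices of norm at most $3$.

**Lemma 3.1.** The outcome of an experiment of duration $t$ can be simulated within total variation distance $\varepsilon\le1/2$ using $O(t+\ln(1/\varepsilon))$ queries.

*Proof.* Let $Z$ flip the sign of the reward $|1\rangle$. The compression of $\mathcal O^{-1}Z\mathcal O$ to the span of the vectors $|a\rangle|0\rangle|0\rangle$ is $I-2\operatorname{diag}(\mu)$. Taking tensor products and linear combinations of such blocks (Gilyén et al., 2019), we obtain a unitary $U$ that uses $O(1)$ queries and has $B/\alpha$ as its top-left block, with $\alpha=O(1)$. The Hamiltonian simulation theorem (Low and Chuang, 2019; Gilyén et al., 2019) states that $e^{-itB}$ can then be implemented to precision $\varepsilon$ with $O(\alpha t+\ln(1/\varepsilon))$ controlled calls to $U^{\pm1}$. ∎

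We treat experiments as exact until Section 6.2, where the simulation errors are accounted for.

### 3.2. Duels

*Phase estimation* with $n$ points (Cleve et al., 1998) is the following experiment of duration $n$. Prepare $n^{-1/2}\sum_{j=0}^{n-1}|j\rangle\otimes\psi$, apply $\sum_j|j\rangle\langle j|\otimes e^{-ijB}$, and measure the first register in the Fourier basis. The outcome $\omega\in\frac{2\pi}n\mathbb Z\cap(-\pi,\pi]$ has probability $\langle\psi,F_n(B-\omega)\psi\rangle$, where $F_n(s)=|n^{-1}\sum_{j=0}^{n-1}e^{ijs}|^2$. This function takes values in $[0,1]$ and satisfies
$$1-F_n(s)\le n^2s^2,\qquad F_n(s)\le\frac{\pi^2}{n^2s^2}\quad\text{for }|s|\le\pi.\tag{3.1}$$

Suppose that $B\psi=x\psi$ with $|x|\le1$. Summing (3.1) over the possible outcomes gives
$$\mathbb P(\omega\ne0)\le n^2x^2,\qquad\mathbb P(|\omega-x|\ge d)\le\frac{23}{nd}\quad\text{for }0<d\le1.\tag{3.2}$$
In particular, the median of $O(\ln(1/\varepsilon))$ runs with $n=\lceil100/d\rceil$ estimates a mean $\mu_c$ to precision $d$, except with probability $\varepsilon$.

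A *duel* of length $n$ of an arm $c$ against an arm $a$ is phase estimation of $x=\mu_c-\mu_a$. We say that $c$ *wins* if $\omega>0$.

**Lemma 3.2.** If $\mu_c>\mu_a$, then $c$ wins a duel of length $n$ with probability at least $1-23/(n(\mu_c-\mu_a))$. If $\mu_c<\mu_a$, then
$$\sum_{n\in\{1,2,4,\dots\}}\mathbb P(c\text{ wins a duel of length }n)\le48 .$$

*Proof.* The first claim follows from (3.2). For the second, use the bound $n^2x^2$ when $n|x|\le1$ and the bound $23/(n|x|)$ otherwise. The two geometric series are at most $4/3$ and $46$. ∎

With classical empirical means, the worse arm would win about half of the first $\log_2(1/x^2)$ comparisons. Here the expected number of wins is bounded uniformly in the gap, because phase estimation reports a tie with probability close to one until the gap can be resolved.

## 4. A $\delta$-CORRECT PARALLEL TEST IN A QUANTUM BANDIT MODEL

### 4.1. Probing All the Arms at Once

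We need to test whether some arm lies above a level $z$, and to exhibit such an arm if there is one. The construction is a Hamiltonian version of a span program (Reichardt, 2009). To each arm we attach a linear system which has a short solution if the arm is well below $z$, and no short approximate solution if the arm is above $z$.

A *probe* is specified by:

- a set $S$ of arms;
- a level $z\in[0,1]$, which is either a known number or the mean $\mu_c$ of a known arm;
- a finite family $g$ of positive numbers;
- an integer $t\ge1$ and a real $\gamma>0$ with $2\gamma\sqrt K\le t$.

Let $Y=\{0,1/t,\dots,1\}$. Let $\mathcal H$ be the complexification of $\mathbb R^Y$, with the norm that Lemma 2.2 associates with $g$. Adjoints refer to this norm. Let $M$ be multiplication by $y$ on $\mathcal H$, and set
$$L=(I+MM^*)^{-1/2},\qquad b=L\mathbf 1,\qquad A_a=L\big(M-(\mu_a-z)I\big).$$
Since $\|L\|\le1$ and $\|LM\|\le1$, we have $\|A_a\|\le2$ and $\|b\|\le2$. Define $D:\mathbb C\oplus\mathcal H^S\to\mathcal H^S$ and $B$ by
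$$D(\alpha,\xi)=\Big(A_a\xi_a-\frac\gamma t\alpha b\Big)_{a\in S},\qquad B=\begin{pmatrix}0&D^*\\D&0\end{pmatrix}.$$
Then $\|B\|\le2+2\gamma\sqrt K/t\le3$.

The space on which $B$ acts is the sum of a line $\mathbb C|0\rangle$, which carries $\alpha$, and of one *sector* $\mathcal H\oplus\mathcal H$ for each $a\in S$. After padding with coordinates that are not coupled to this space, $B$ has the form required in Definition 3.1. We use it in two experiments, both started from $|0\rangle$.

- **Draw.** Choose $s$ exponentially distributed with mean $t$, apply $e^{-isB}$, and measure the sector. The result is an arm of $S$, or nothing if the outcome is $|0\rangle$.
- **Check.** Run phase estimation with $t$ points. The check *passes* if $\omega=0$.

The *weight* of an arm $a\in S$ and the total weight are
$$w_a=\frac{\gamma^2}{t^2}\min_{\zeta\in\mathcal H}\Big(\|\zeta\|^2+t^2\|A_a\zeta-b\|^2\Big),\qquad W=\sum_{a\in S}w_a .$$

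**Lemma 4.1.**

(i) Every arm of $S$ has $w_a\le4\gamma^2$. If $\mu_a\ge z$, then $w_a\ge\gamma^2/3$. If $S'\subset S$ and $(z-\mu_a)_{a\in S'}\succeq g$, then $\sum_{a\in S'}w_a\le4\gamma^2Q(g)^2/t^2$.

(ii) A draw returns $a\in S$ with probability between $w_a/(1+W)^2$ and $8\gamma^2$.

(iii) A check passes with probability between $1-2W$ and $11/(1+W)$.

*Proof.* (i) The choice $\zeta=0$ gives the first bound. If $\mu_a<z$, then $A_af_{z-\mu_a}=b$, so the third bound follows from Lemma 2.2.

Suppose now that $x=\mu_a-z\ge0$, and pick $y\in Y$ with $|y-x|\le1/t$. Let $e_y\in\mathcal H$ represent evaluation at $y$. Then $\|e_y\|\le1$ and $M^*e_y=ye_y$. The vector $v=L^{-1}e_y$ satisfies
$$\|v\|^2=(1+y^2)\|e_y\|^2\le2,\qquad\langle v,b\rangle=1,\qquad A_a^*v=(y-x)e_y .$$
Hence, for every $\zeta$,
$$1=\langle v,b-A_a\zeta\rangle+\langle A_a^*v,\zeta\rangle\le\sqrt2\,\|A_a\zeta-b\|+\frac{\|\zeta\|}t\le\frac{\sqrt3}t\Big(\|\zeta\|^2+t^2\|A_a\zeta-b\|^2\Big)^{1/2}.$$
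This gives $w_a\ge\gamma^2/3$.

(ii) The vector $\varphi=(\alpha,\xi)=(I+t^2D^*D)^{-1}|0\rangle$ minimizes $\|\varphi-|0\rangle\|^2+t^2\|D\varphi\|^2$. For fixed $\alpha$, the minimum over $\xi$ is $|\alpha-1|^2+|\alpha|^2W$. Therefore
$$\alpha=\frac1{1+W},\qquad\|\xi_a\|^2+t^2\|(D\varphi)_a\|^2=\frac{w_a}{(1+W)^2}.\tag{4.1}$$
We have $\mathbb E[e^{-isB}]|0\rangle=(I+itB)^{-1}|0\rangle=(\varphi,-itD\varphi)$. By (4.1), the component of this vector in sector $a$ has squared norm $w_a/(1+W)^2$. Jensen's inequality gives the lower bound.

For the upper bound, note that sector $a$ is coupled only to $|0\rangle$, through a vector of norm at most $2\gamma/t$. By Duhamel's formula, the component of $e^{-isB}|0\rangle$ in this sector has norm at most $2\gamma s/t$. It remains to use $\mathbb E[s^2]=2t^2$.

(iii) By (3.1), for $|s|\le3$,
$$1-\frac{2t^2s^2}{1+t^2s^2}\le F_t(s)\le\frac{11}{1+t^2s^2}.$$
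By (4.1), $\langle0|(I+t^2B^2)^{-1}|0\rangle=1/(1+W)$. Both bounds follow. ∎

### 4.2. The Stopping Rule

We run one one-sided sequential test for each possible answer, and stop as soon as one of them concludes. This architecture, which makes correctness independent of the sampling rule, is that of the parallel likelihood ratio test of Garivier and Kaufmann (2021). Here the individual tests are built from probes and duels.

Let $T_0$ be the smallest power of two that is at least $1000\sqrt K$. The strategy proceeds in stages $T=T_0,2T_0,4T_0,\dots$. Each arm may have one *rival*, which is remembered from stage to stage. Initially no arm has a rival. Stage $T$ is as follows.

1. A *proposal rule* returns an arm $c$ and a finite family $g$ of positive numbers, or gives up. If it gives up, the stage ends.
2. If $c$ has a rival, $c$ plays a duel of length $T$ against it. Unless $c$ wins, the stage ends.
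3. Form the probe with $S=\{1,\dots,K\}\setminus\{c\}$, $z=\mu_c$, family $g$, $\gamma=100$ and $t=2^{30}T$. Make one draw. Its result replaces the rival of $c$; if it returns nothing, $c$ has no rival. Then make four independent checks. If all of them pass, stop and recommend $c$.

**Lemma 4.2.** Whatever the proposal rule, the probability of stopping with $\hat a\ne a^*$ is at most $10^{-4}$.

*Proof.* Fix $c\ne a^*$, and let $\rho_c\ge1$ be the number of arms $a\ne c$ with $\mu_a\ge\mu_c$. Condition on the past when step 3 begins with candidate $c$. By Lemma 4.1(i), $W\ge\rho_c\gamma^2/3$ and $w_{a^*}\ge\gamma^2/3$. By parts (ii) and (iii),
$$\mathbb P(\text{four checks pass})\le\frac{11^4}{(1+W)^4}\le\frac{27\cdot11^4}{\gamma^6\rho_c^2}\ \mathbb P(\text{the draw returns }a^*).$$
Let $J_c$ be the number of stages in which $c$ is the candidate and the draw of step 3 returns $a^*$. Summing over the stages gives
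$$\mathbb P(\text{stop and recommend }c)\le4\cdot10^{-7}\,\rho_c^{-2}\,\mathbb E[J_c].$$

Once $a^*$ is the rival of $c$, step 3 cannot be reached again with $c$ until $c$ wins a duel against $a^*$. These duels have distinct dyadic lengths, so Lemma 3.2 gives $\mathbb E[J_c]\le49$. Finally, the $k$-th best suboptimal arm has $\rho_c\ge k$. The probability of error is thus at most $4\cdot10^{-7}\cdot49\cdot\pi^2/6\le10^{-4}$. ∎

The risk is not divided among the stages in this proof, so no factor depending on the number of stages enters the cost.

## 5. A QUERY COMPLEXITY LOWER BOUND FOR EVERY INSTANCE

**Theorem 5.1.** Let $\eta\in(0,1/2)$ and $\delta\le1/10$. Every $\mu\in[\eta,1-\eta]^K$ with a unique best arm satisfies
$$\mathcal L(\mu,\delta)\ge\frac{\eta}{3500}\,Q(\mu).$$

### 5.1. The Adversary Inequality

We use the adversary method with signed weights (Ambainis, 2002; Høyer, Lee and Špalek, 2007), which Belovs (2015) extended to unitary oracles. We include a proof of the version we need.

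**Lemma 5.1.** Consider two finite families $(x)$ and $(x')$ of vectors in $[\eta/2,1-\eta/2]^K$, with repetitions allowed. Suppose that an algorithm making at most $T$ queries to the canonical oracle accepts each $x$ with probability at least $4/5$, and each $x'$ with probability at most $1/10$. For a real matrix $\Gamma$, let $\Gamma_i[x,x']=\Gamma[x,x']\,(x_i-x'_i)$. Then
$$T\max_i\|\Gamma_i\|\ge\frac{\sqrt\eta}7\,\|\Gamma\|.$$

*Proof.* Purify the algorithm and let $\psi^s_x$ be its state after $s$ queries. Choose unit vectors $\alpha,\beta$ with $\alpha^\top\Gamma\beta=\|\Gamma\|$, and set
$$V_s=\sum_{x,x'}\Gamma[x,x']\alpha_x\beta_{x'}\langle\psi^s_x,\psi^s_{x'}\rangle .$$
Then $V_0=\|\Gamma\|$. Splitting the final states into accepting and rejecting parts gives $|V_T|\le(\sqrt{1/10}+\sqrt{1/5})\|\Gamma\|\le0.77\,\|\Gamma\|$.

Controlled queries to canonical oracles are diagonal in a common basis, with eigenvalues $1$ and $\lambda_\pm(x_i)=\sqrt{1-x_i}\pm\mathrm i\sqrt{x_i}$. Decompose the states accordingly and apply the Cauchy–Schwarz inequality. This bounds $|V_{s+1}-V_s|$ by the largest norm of the matrices with entries $\Gamma[x,x'](\lambda_\pm(x_i)-\lambda_\pm(x'_i))$.

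The matrix $X$ with entries $\Gamma[x,x'](\sqrt{x_i}-\sqrt{x'_i})$ solves $PX+XP'=\Gamma_i$, where $P$ and $P'$ are diagonal with entries $\sqrt{x_i}$ and $\sqrt{x_i'}$. Thus $X=\int_0^\infty e^{-uP}\Gamma_ie^{-uP'}du$, and $\|X\|\le\|\Gamma_i\|/\sqrt{2\eta}$. The same argument applies to $\sqrt{1-x_i}$. Hence $0.23\,\|\Gamma\|\le T\sqrt{2/\eta}\,\max_i\|\Gamma_i\|$. ∎

### 5.2. Slicing the Instance

In our alternatives, an arm $a$ is raised to $\mu_*+y$. If nothing else changed, the remaining means would reveal which gap had been removed, and the contributions of different scales could not interfere. We therefore give the former mean of $a$ to a worse arm $z$. The same exchange of two means appears in the classical lower bound of Aronow et al. (2026). Here $z$ must be chosen so that the second change is cheap in operator norm, and the following decomposition makes this possible.

Let $n=K-1$, and number the suboptimal arms so that $\Delta_1\le\dots\le\Delta_n$. For $j\ge0$, define the *slice*
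$$S_j=\Big\{a:\ 4^{-j-1}H<\sum_{a'\ge a}\Delta_{a'}^{-2}\le4^{-j}H\Big\}.$$
For each nonempty slice, let $Z_j=\{\max S_j\}\cup S_{j+1}$. Then
$$H(S_j)\le4^{-j}H,\qquad H(Z_j)\ge(4^{-j-1}-4^{-j-2})H\ge\tfrac3{16}H(S_j).\tag{5.1}$$
Each arm belongs to at most two of the sets $Z_j$, and $\Delta_z\ge\Delta_a$ whenever $a\in S_j$ and $z\in Z_j$. Set
$$Q_j=\Phi(S_j,(0,\eta/2]),\qquad\bar Q=\Big(\sum_jQ_j^2\Big)^{1/2}.$$

**Lemma 5.2.** $Q(\mu)\le5\bar Q/\sqrt\eta$.

*Proof.* Letting $y\to0$ shows that $Q_j^2\ge H(S_j)$, so $\bar Q\ge\sqrt H$. We split the Cauchy kernel into three parts and use Lemma 2.1.

The columns $y>\eta/2$ contribute at most $\sqrt{H/(2\eta)}$, because $\Delta_a\le1$.

For the other columns, let $I_j=[\min_{a\in S_j}\Delta_a,\max_{a\in S_j}\Delta_a)$. The entries with $a\in S_j$ and $y\notin I_j$ contribute at most $(\frac32+\frac12)\sqrt{H(S_j)}$. By (5.1), the sum over $j$ is at most $4\sqrt H$.

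The intervals $I_j$ are disjoint, so the remaining entries form a block diagonal kernel, which contributes at most $\bar Q$. Altogether, $Q(\mu)\le(5+1/\sqrt{2\eta})\bar Q\le5\bar Q/\sqrt\eta$. ∎

### 5.3. Proof of Theorem 5.1

Take a $\delta$-correct strategy whose average cost $\bar\tau$ over the labelings of $\mu$ is finite. By first relabeling the arms uniformly at random, we may assume that its expected cost is $\bar\tau$ on every labeling. Run it for at most $T=\lfloor10\bar\tau\rfloor$ queries, and accept if it has stopped and recommended the arm in position $K$.

A labeling of $\mu$ with the best arm in position $K$ is accepted with probability at least $4/5$. An instance with a unique best arm in another position is accepted with probability at most $1/10$.

**The matrix.** For each nonempty slice, the duality between the trace norm and the operator norm gives a finitely supported probability $\nu_j$ on $(0,\eta/2]$ and a real matrix $U_j$ such that
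$$\|U_j\|\le1,\qquad\sum_{a\in S_j}\sum_y\frac{U_j[a,y]\sqrt{\nu_j(y)}}{\Delta_a+y}\ge\frac{Q_j}2 .$$
For $z\in Z_j$, let $q_j(z)=\Delta_z^{-2}/H(Z_j)$.

In all the instances below, position $K$ has mean $\mu_*$. The rows of $\Gamma$ are the permutations $\pi$ of $\{1,\dots,n\}$. In row $\pi$, position $i$ has mean $\mu_*-\Delta_{\pi(i)}$.

The columns are the tuples $(\sigma,j,z,y)$, where $\sigma$ is a permutation, $z\in Z_j$ and $y\in\operatorname{supp}\nu_j$. The instance of such a column is that of row $\sigma$, except that position $\sigma^{-1}(z)$ has mean $\mu_*+y$. This position is its unique best arm, so Lemma 5.1 applies.

Writing $(a\,z)$ for the transposition, which is the identity if $a=z$, set
$$\Gamma[\pi,(\sigma,j,z,y)]=\sqrt{q_j(z)}\,\frac{U_j[a,y]}{\Delta_a+y}\qquad\text{if }\pi=(a\,z)\circ\sigma\text{ with }a\in S_j .$$
All other entries are zero.

**The norm of $\Gamma$.** Test $\Gamma$ against the unit vectors with entries $(n!)^{-1/2}$ and $(Q_j/\bar Q)\sqrt{q_j(z)\nu_j(y)/n!}$. This gives
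$$\|\Gamma\|\ge\sum_j\frac{Q_j}{\bar Q}\sum_{z\in Z_j}q_j(z)\frac{Q_j}2=\frac{\bar Q}2 .$$

**The norm of $\Gamma_i$.** We have $\Gamma_K=0$. For $i\le n$, the two instances of a nonzero entry can differ in position $i$ only if $\sigma(i)=z$, or if $\sigma(i)=a\ne z$. Write $\Gamma_i=\Gamma'+\Gamma''$ according to these two cases.

In $\Gamma'$ we have $\pi(i)=a$, and the entries are $-\sqrt{q_j(z)}\,U_j[a,y]$. Fix $j$ and $z$. A row $\pi$ then determines both $a$ and $\sigma$, so the corresponding part of $\Gamma'$ is a direct sum of copies of $-\sqrt{q_j(z)}\,U_j$. Different values of $z$ use disjoint columns, so the part belonging to $j$ has squared norm at most $\sum_zq_j(z)=1$. Different values of $j$ use disjoint rows and disjoint columns. Hence $\|\Gamma'\|\le1$.

In $\Gamma''$, each column has at most one nonzero entry, because $a=\sigma(i)$. The norm of $\Gamma''$ is therefore the largest Euclidean norm of a row. A row $\pi$ determines $z=\pi(i)$, and its squared norm is at most
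$$\sum_{j:\,z\in Z_j}q_j(z)\sum_{a\in S_j}\sum_yU_j[a,y]^2\frac{(\Delta_z-\Delta_a)^2}{(\Delta_a+y)^2}\ \le\sum_{j:\,z\in Z_j}q_j(z)\Delta_z^2\,H(S_j)\ \le\ \frac{32}3 .$$
We used $\Delta_z\ge\Delta_a$, the bound $\sum_yU_j[a,y]^2\le1$, and (5.1). Thus $\|\Gamma_i\|\le1+\sqrt{32/3}\le5$.

Lemmas 5.1 and 5.2 now give $50\,\bar\tau\ge\sqrt\eta\,\bar Q/14\ge\eta\,Q(\mu)/70$. ∎

## 6. AN INSTANCE-OPTIMAL STRATEGY

### 6.1. The Proposal Rule

The stopping rule of Section 4.2 concludes when it receives the best arm together with a family $g$ such that $(\Delta_a)_{a\ne a^*}\succeq g$ and $Q(g)=O(T)$. We find both by computing increasing levels $\ell_m$, with at most $2^m$ arms above $\ell_m$. As in the maximum finding algorithm of Dürr and Høyer (1996), a step is cheaper when more arms lie above the current level. The levels already found describe the gaps well enough to choose the next probe.

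Let $\bar m=\max(14,\lceil\log_2K\rceil)$, $\ell_{\bar m}=0$ and $\theta=2^{-10}$. In stage $T$, let
$$d_m=2^{m/4}/T,\qquad n_m=C_1m,$$
where $C_1$ is a large absolute constant that is a multiple of $1/\theta$. Note that $d_m\le1$ for $m<\bar m$. For $m=\bar m-1,\bar m-2,\dots,13$, step $m$ is as follows.

1. For $z>\ell_{m+1}$, let $g_m(z)$ be the family that contains $2^{j+1}$ copies of $z-\ell_j$ for each $j=m+1,\dots,\bar m$. Let $z_m$ be the smallest $z>\ell_{m+1}$ such that $Q(g_m(z))\le2^{m/4}T$. Give up if $z_m>1$.
2. Make $n_m$ draws from the probe on all the arms with level $z_m$, family $g_m(z_m)$, $\gamma=2^{-m/2}$ and $t=\lceil1/d_m\rceil$. For each draw that returns an arm, estimate its mean to precision $d_m$, with failure probability at most $2^{-m}/n_m$.
3. If $m\ge14$, let $V_m$ be the $(\theta n_m)$-th largest estimate, or $-\infty$ if there are too few estimates. Set $\ell_m=\max(z_m,V_m+d_m)$.

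After step $13$, propose the arm $c$ with the largest estimate in that step, or give up if no arm was drawn. The proposed family $g$ consists of $g_{13}(z_{13})$ and $2^{14}$ copies of $1/T$.

The number $z_m$ exists because $z\mapsto Q(g_m(z))$ is lower semicontinuous, tends to $\infty$ as $z\downarrow\ell_{m+1}$, and tends to $0$ as $z\to\infty$. The probes satisfy $2\gamma\sqrt K\le t$ because $T\ge2\sqrt K$. By (2.1), every proposal satisfies
$$Q(g)\le2^{15}T.\tag{6.1}$$
Step $m$ makes $O(m^2)$ experiments, each of expected duration $O(2^{-m/4}T)$. The whole rule therefore makes $O(\ln^3T)$ experiments, with total expected duration $O(T)$.

**Lemma 6.1.** If $T\ge2^{24}Q(\mu)$, then with probability at least $0.98$ the rule proposes $c=a^*$ and a family $g$ such that $(\Delta_a)_{a\ne a^*}\succeq g$.

*Proof.* Write $Q=Q(\mu)$ and $N(\ell)=|\{a:\mu_a>\ell\}|$, and sort the gaps as $\Delta_1\le\dots\le\Delta_{K-1}$. Let $k_m=2^{m-14}$ and $\varepsilon_m=2^{-m/4}/20$, so that $\sum_{m\ge0}\varepsilon_m<1/2$. We prove by downward induction on $m\ge14$ that, outside events of small probability,
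$$N(\ell_m)\le2^m\qquad\text{and}\qquad\mu_*-\ell_m\ge\Big(1-\sum_{j\ge m}\varepsilon_j\Big)\Delta_{k_m}.\tag{6.2}$$
This holds for $m=\bar m$. Fix $m\ge13$, and assume that it holds for all larger indices.

**The level $z_m$.** By (6.2), $\mu_*-\ell_j\ge\Delta_k/2$ for each of the at least $k_j/2$ ranks $k\in(k_j/2,k_j]$. These sets of ranks are disjoint for different $j$, and $2^{j+1}=2^{16}k_j/2$. Hence $g_m(\mu_*)\succeq g'$, where $g'$ consists of $2^{16}$ copies of the family $\Delta/2$. Lemma 2.2 and (2.1) give $Q(g_m(\mu_*))\le2^{18}Q$.

Let $z'=\ell_{m+1}+\varepsilon_m(\mu_*-\ell_{m+1})$. For $j>m$ we have $\ell_j\le\ell_{m+1}$, and so $z'-\ell_j\ge\varepsilon_m(\mu_*-\ell_j)$. Therefore $Q(g_m(z'))\le2^{19}Q/\varepsilon_m\le2^{m/4}T$. It follows that $z_m\le z'$, that is,
$$\mu_*-z_m\ge(1-\varepsilon_m)(\mu_*-\ell_{m+1})>0.\tag{6.3}$$
In particular $z_m\le1$.

**The draws.** For $m<j<\bar m$, at most $2^{j+1}$ arms have their mean in $(\ell_{j+1},\ell_j]$. At most $2^{\bar m+1}$ arms have mean at most $\ell_{\bar m}$. Hence
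$$(z_m-\mu_a)_{a:\ \mu_a\le\ell_{m+1}}\succeq g_m(z_m).\tag{6.4}$$
There are at most $2^{m+1}$ other arms. By Lemma 4.1(i),
$$W\le4\cdot2^{-m}\,2^{m+1}+4\cdot2^{-m}(2^{m/4}T)^2d_m^2=12 .$$
By Lemma 4.1(ii), each arm with $\mu_a\ge z_m$ is drawn with probability at least $2^{-m}/(3\cdot13^2)\ge2^{-m-9}$. Every arm is drawn with probability at most $2^{3-m}$.

All the estimates of this step are accurate, except with probability $2^{-m}$. We assume below that they are.

**The induction step, for $m\ge14$.** If $N(z_m)\le2^m$, then $N(\ell_m)\le2^m$. Otherwise, the $2^m+1$ best arms lie above $z_m$, and a draw returns one of them with probability at least $2\theta$. By Hoeffding's inequality, at least $\theta n_m$ draws do so, except with probability $e^{-2\theta^2n_m}$. Then $V_m+d_m$ is at least the $(2^m+1)$-th largest mean, and again $N(\ell_m)\le2^m$.

At most $k_m$ arms have mean greater than $\mu_*-\Delta_{k_m}$. A draw returns one of them with probability at most $2^{3-m}k_m=\theta/2$. Except with probability $e^{-\theta^2n_m/2}$, fewer than $\theta n_m$ draws do so, and then
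$$V_m+d_m\le\mu_*-\Delta_{k_m}+2d_m .$$
Since $k/\Delta_k^2\le H\le Q^2$ for every $k$, we have $\Delta_{k_m}\ge2^{m/2-7}/Q$, and so $2d_m\le\varepsilon_m\Delta_{k_m}$. Together with (6.3) and $\Delta_{k_{m+1}}\ge\Delta_{k_m}$, this proves (6.2) for $m$.

**The last step.** For $m=13$, the best arm is drawn at least once, except with probability $(1-2^{-22})^{n_{13}}$. Since $2d_{13}<1/Q\le\Delta_1$, it has the largest estimate, so $c=a^*$.

By (6.3) and (6.4), the gaps of the arms with $\mu_a\le\ell_{14}$ can be matched with distinct elements of $g_{13}(z_{13})$ that do not exceed them. There are at most $2^{14}$ other suboptimal arms, and their gaps are at least $1/Q\ge1/T$. Hence $(\Delta_a)_{a\ne a^*}\succeq g$.

The exceptional probabilities sum to at most
$$\sum_{m\ge13}\big(2^{-m}+2e^{-\theta^2C_1m/2}\big)+(1-2^{-22})^{13C_1},$$
which is less than $0.02$ when $C_1$ is large enough. ∎

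### 6.2. The Complete Strategy

**Theorem 6.1.** For every $\delta\le1/10$, there is a $\delta$-correct strategy, depending only on $K$ and $\delta$, such that
$$\mathbb E[\tau]\le C\,Q(\mu)\ln(1/\delta)$$
for every $\mu\in[0,1]^K$ with a unique best arm and every oracle for $\mu$.

*Proof.* Combine the stopping rule of Section 4.2 with the proposal rule of Section 6.1. Stage $T$ makes at most $E_T=O(\ln^3T)$ experiments, with total expected duration $O(T)$. Simulate each of them by Lemma 3.1, with $\varepsilon=1/(TE_T)$.

**Correctness.** The exact and the simulated runs can be coupled so that they differ with probability at most $\sum_T1/T=2/T_0\le1/500$. By Lemma 4.2, the simulated run errs with probability less than $1/100$.

**Query complexity.** Given that stage $T$ is reached, its expected cost is $O(T+\ln^4T)=O(T)$. Suppose that $T\ge2^{24}Q(\mu)$ and that the conclusion of Lemma 6.1 holds. Any rival of $a^*$ has gap at least $1/Q(\mu)$. By Lemma 3.2, $a^*$ wins its duel except with probability $23\cdot2^{-24}$. In step 3, Lemma 4.1(i) and (6.1) give $W\le4\cdot10^4\cdot2^{-30}$. The four checks therefore pass, except with probability $8W<10^{-3}$.

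Including the simulation error, each such stage stops with probability at least $3/4$, whatever happened before. The bound on the cost doubles from one stage to the next, while the probability of reaching the stage is divided by at least four. Moreover $T_0=O(Q(\mu))$, because $Q(\mu)\ge\sqrt{K-1}$. The expected number of queries is thus $O(Q(\mu))$.

To reach the risk $\delta$, make $O(\ln(1/\delta))$ independent runs and recommend the most frequent answer. ∎

Theorems 5.1 and 6.1 together determine the complexity.

**Corollary 6.1.** Fix $\delta\le1/10$ and $\eta\in(0,1/2)$. For all $K$ and all $\mu\in[\eta,1-\eta]^K$ with a unique best arm,
$$\mathcal L(\mu,\delta)=\Theta\big(Q(\mu)\big),$$
with constants that depend only on $\delta$ and $\eta$. One strategy has expected cost $O(\mathcal L(\mu,\delta))$ on all these instances simultaneously.

## 7. CONCLUSION

At any fixed risk, the quantum complexity of best arm identification is the characteristic time $Q(\mu)$, up to a constant factor. The polylogarithmic overhead of Wang et al. (2021) is replaced by a factor that depends on how the gaps are spread over scales. This factor is at most of order $\ln\ln K$, and that order is necessary on the instances of Remark 2.1. Adapting to an unknown instance costs only a constant factor, which is impossible with classical observations.

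Our bounds leave three questions open. First, they do not give the joint dependence on $\mu$ and $\delta$ when $\delta\to0$, since the factor $\ln(1/\delta)$ in Theorem 6.1 comes from plain repetition. Second, the lower bound degrades when the means approach $0$ or $1$, where gaps between the angles $\arcsin\sqrt{\mu_a}$ are probably the right parameters. Third, we counted only queries, and we have not studied the gate complexity of the probes.

## A. PROPERTIES OF THE CHARACTERISTIC TIME

### A.1. Proof of Lemma 2.1

(i) The first two claims are inherited from the trace norm. If the blocks $k_j$ have column sets $Y_j$, the trace norm associated with $\nu$ is at most $\sum_j\sqrt{\nu(Y_j)}\,\Phi(k_j)$. The Cauchy–Schwarz inequality concludes.

(ii) The trace norm of a product is at most the product of the Hilbert–Schmidt norms. Hence every admissible factorization satisfies $\Phi(k)^2\le\sum_a\|u_a\|^2$.

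Conversely, let $k_y=k(\cdot,y)$, and let $\mathcal S$ be the closed convex hull of the matrices $k_yk_y^\top$. This set is compact. For $X$ positive definite with trace one, we have $k(a,y)=\langle X^{1/2}e_a,X^{-1/2}k_y\rangle$. After rescaling the two factors, we see that the infimum in the lemma is at most
$$\inf_X\max_{\Sigma\in\mathcal S}\operatorname{tr}(X^{-1}\Sigma)=\max_{\Sigma\in\mathcal S}\inf_X\operatorname{tr}(X^{-1}\Sigma)\le\max_{\Sigma\in\mathcal S}\big(\operatorname{tr}\Sigma^{1/2}\big)^2=\Phi(k)^2 .$$
The first equality is Sion's minimax theorem: the function is continuous, convex in $X$ and linear in $\Sigma$. For the inequality, take $X$ proportional to $(\Sigma+\varepsilon I)^{1/2}$ and let $\varepsilon\to0$.

(iii) In $L^2((0,\infty),ds)$, we have $\langle e^{-xs},e^{-ys}\rangle=1/(x+y)$. For the first bound, apply (ii) with $u_a=e^{-\Delta_as}/\sqrt{2\alpha}$ and $v_y=\sqrt{2\alpha}\,e^{-ys}$. For the second, write
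$$\frac1{\Delta_a+y}=\frac1{\Delta_a}-\Big\langle\frac{\sqrt{\alpha/2}}{\Delta_a}e^{-\Delta_as},\ \sqrt{2/\alpha}\;y\,e^{-ys}\Big\rangle .$$
The two vectors have squared norms $\alpha/(4\Delta_a^3)\le1/(4\Delta_a^2)$ and $y/\alpha\le1$. The first term contributes $\sqrt{H(A)}$, and the second at most $\frac12\sqrt{H(A)}$. ∎

### A.2. Proof of Lemma 2.2

By Lemma 2.1(ii), we can write $1/(g_i+y)=\langle u_i,v_y\rangle$ with $\|v_y\|\le1$ and $\sum_i\|u_i\|^2\le\frac54Q(g)^2$. Taking $y=0$ shows that $\|u_i\|\ge1/g_i$.

In $L^2((0,\infty),ds)$, let $v'_y=2y\sqrt s\,e^{-ys}$, which has norm at most one. For $x\ge g_i$,
$$\frac1{x+y}=\frac{g_i}x\cdot\frac1{g_i+y}+\frac1x\int_{g_i}^x\frac{y\,dr}{(r+y)^2}=\Big\langle\frac{g_i}xu_i,v_y\Big\rangle+\langle u',v'_y\rangle,\qquad u'=\frac1{2x}\int_{g_i}^x\sqrt s\,e^{-rs}\,dr .$$
Since $\|\sqrt s\,e^{-rs}\|=1/(2r)$, we have
$$\|u'\|\le\frac{\ln(x/g_i)}{4x}\le\frac1{4eg_i}\le\frac{\|u_i\|}{4e}.$$
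Let $\tilde v_y=(v_y,v'_y,1)/\sqrt3$, so that $\|\tilde v_y\|\le1$. We have shown that for every $x\ge g_i$, there is a vector $\tilde u$ such that
$$f_x(y)=\langle\tilde u,\tilde v_y\rangle\ \text{ for all }y\ge0,\qquad\|\tilde u\|^2\le3.1\,\|u_i\|^2.\tag{A.1}$$
Since $3.1\cdot\frac54\le4$, the first claim follows from Lemma 2.1(ii).

For finite $Y$, the vectors $(\tilde v_y)_{y\in Y}$ are linearly independent, as their last two components show. Hence
$$\|f\|=\min\{\|u\|:\ \langle u,\tilde v_y\rangle=f(y)\text{ for all }y\in Y\}$$
defines a Euclidean norm on $\mathbb R^Y$. It dominates the supremum norm because $\|\tilde v_y\|\le1$. The vector $(0,0,\sqrt3)$ gives $\|\mathbf 1\|\le2$, and (A.1) gives the last property. ∎

## B. PROOF OF THEOREM 2.1

The logarithm in this proof is that of triangular truncation (Kwapień and Pełczyński, 1970). A Hilbert matrix plays a similar role in the lower bound for quantum ordered search (Høyer, Neerbek and Shi, 2002).

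**Upper bounds.** We first show that if $A$ meets at most $R$ of the groups $\mathcal G_r$, then
$$Q(A)\le\big(3+2\lceil\log_2R\rceil\big)\sqrt{H(A)}.\tag{B.1}$$
If $R=1$, the gaps lie in an interval $(\alpha,2\alpha]$, and Lemma 2.1(iii) gives $Q(A)\le(\frac32+\frac1{\sqrt2})\sqrt{H(A)}$.

If $R\ge2$, choose $\alpha$ so that $A_+=\{a\in A:\Delta_a>\alpha\}$ and $A_-=A\setminus A_+$ each meet at most $\lceil R/2\rceil$ groups. By Lemma 2.1(iii), the blocks $A_+\times[0,\alpha)$ and $A_-\times[\alpha,\infty)$ together contribute at most $2\sqrt{H(A)}$. The rest of the kernel is block diagonal and contributes at most $(Q(A_+)^2+Q(A_-)^2)^{1/2}$. This proves (B.1) by induction.

For $j\ge0$, at most $e^{2^{j+1}}$ groups satisfy $2^j\le1+\ln(1/h_r)<2^{j+1}$. Their total $h$-mass is at most $\min(1,8^{-j}\mathbb E[\iota^3])$. By (2.1) and (B.1),
$$\frac{Q(\mu)}{\sqrt H}\le C\sum_{j\ge0}2^j\min\big(1,8^{-j}\mathbb E[\iota^3]\big)^{1/2}=O\big(\mathbb E[\iota^3]^{1/3}\big).$$

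For the bound in terms of $K$, the arms with $\Delta_a>K/\sqrt H$ contribute at most the sum of their inverse gaps, which is at most $\sqrt H$. The other gaps lie in $[1/\sqrt H,K/\sqrt H]$ and meet at most $\log_2K+2$ groups. It remains to apply (B.1).

**Lower bound.** Fix an integer $l\ge0$. Let $A_l$ be the union of the groups with $l\le\ln(1/h_r)<l+1$, and assume that it is nonempty. Let $R$ be the number of these groups, and let $m_l=H(A_l)/H$, so that $m_l\le Re^{-l}$.

Round each gap in $\mathcal G_r$ up to $2^{-r}$. By Lemma 2.2, the rounded family has characteristic time at most $2Q(A_l)$. Let $d_1>\dots>d_R$ be its distinct values, with multiplicities $n_1,\dots,n_R$. Then $n_i/d_i^2\ge w$, where $w=e^{-l-1}H/4$.

Take $\nu$ uniform on $\{d_1,\dots,d_R\}$. Replacing $n_i$ equal rows by one row multiplied by $\sqrt{n_i}$ preserves the trace norm, and scaling a row down does not increase it. Hence
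$$2Q(A_l)\ge\sqrt{w/R}\ \|P\|_1,\qquad P_{ij}=\frac{d_i}{d_i+d_j}.$$
By Hilbert's inequality, the matrix with zero diagonal and off-diagonal entries $1/(j-i)$ has operator norm at most $\pi$. Since $P_{ij}-P_{ji}\ge1/3$ for $i<j$,
$$\pi\|P\|_1\ge\frac13\sum_{i<j}\frac1{j-i}\ge\frac R3(\ln R-1).$$
We also have $wR\ge Hm_l/(4e)$ and $Q(A_l)^2\ge Hm_l$. Combining these bounds gives, for an absolute constant $c_1>0$,
$$Q(A_l)^2\ge c_1\,Hm_l\,(1+\ln R)^2 .$$

If $m_l\ge e^{-l/2}$, then $\ln R\ge l/2$, and so $m_l(l+2)^2\le4Q(A_l)^2/(c_1H)$. Using (2.1), we obtain
$$\mathbb E[\iota^2]\le\sum_lm_l(l+2)^2\le\frac{4Q(\mu)^2}{c_1H}+\sum_{l\ge0}e^{-l/2}(l+2)^2 .$$
The last sum is an absolute constant and $Q(\mu)^2\ge H$. Hence $\mathbb E[\iota^2]\le C\,Q(\mu)^2/H$. ∎
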